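\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A midpoint proof of the coordinate-wise CLT]{A midpoint proof of the simultaneous coordinate-wise Wasserstein central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 49Q22}
\keywords{Multivariate central limit theorem, Wasserstein distance, exchangeable pair, innovation process, likelihood ratio}

\begin{abstract}
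A sum of independent centered random vectors admits one Gaussian coupling under which every eigen-coordinate obeys its own fourth-moment bound. This was conjectured by Fang, Su, Wang and Wang and proved by Ruan. We give a short, self-contained proof. It rests on the fact that exchanging a summand with an independent copy does not move the midpoint of the original and resampled sums. The resulting identity replaces the Hermite expansion and all truncations by one explicit scalar integral. The coefficient of the fourth-moment term drops from $197/108$ to $\frac18+\frac12\log2<\frac12$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

Let $W_n=n^{-1/2}\sum_{i=1}^nX_i$ be a normalized sum of independent centered random vectors, with covariance $\Sigma$. We study how closely $W_n$ can be coupled with $N(0,\Sigma)$ in mean square. For real i.i.d.\ summands with a finite fourth moment, Rio \cite{Rio} showed that the quadratic Wasserstein distance is $O(n^{-1/2})$. For bounded vectors, Zhai \cite{Zhai} and then Eldan, Mikulincer and Zhai \cite{EMZ} reached this rate up to a logarithm, the latter by a martingale embedding. Bonis \cite{Bonis} obtained the rate $n^{-1/2}$ for isotropic vectors with finite fourth moments. He corrects the score of the smoothed sum by means of an exchangeable pair and expands the result in Hermite polynomials.

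Fang, Su, Wang and Wang \cite[Theorem~2.1]{FSWW} combined that expansion with the F\"ollmer process and Bessel's inequality. In the notation of Theorem~\ref{thm:main} below, they proved
\[
W_2^2(\mathcal L(W_n),N(0,\Sigma))\leqslant\sum_{j:\,\sigma_j>0}\min\{2\sigma_j^2,2b_j\},
\]
and they conjectured that one coupling achieves this bound term by term \cite[Conjecture~2.1]{FSWW}. Ruan \cite[Theorem~1.1]{Ruan} proved the conjecture, with $\frac{197}{108}b_j$ in place of $2b_j$.

This article gives a simpler proof of Ruan's theorem. From \cite{Ruan} we keep the stochastic localization coupling, and the plan of proving a covariance-weighted inequality and then using rescaling and convexity. The two long parts of that proof are replaced.

The main change is in the score estimate. In \cite[Sections~4--5]{Ruan}, the resampling increments are cut off at the noise level, a likelihood ratio is expanded in Hermite tensors, and the coefficients are bounded degree by degree. We use the square root of the likelihood ratio instead. Its second moment equals one for increments of any size, and the identity it satisfies comes from the symmetry of a midpoint (Lemma~\ref{lem:midpoint}). One conditional variance decomposition then suffices.

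The second change is in the cost of the coupling, which we read off from the covariance of the two coupled vectors (Proposition~\ref{prop:cost}). This uses neither It\^o's formula nor a stochastic differential equation for the posterior mean. It also needs only second moments, so the approximation by bounded summands disappears.

Several ingredients have precedents. Powers of likelihood ratios, in particular square roots, give the conditionally centered test functions of Weiss and Weinstein \cite{WW} in Bayesian estimation. Square roots also serve as balancing functions for Markov chains \cite{Zanella}. Laha and Austern \cite{LA} have already avoided Bonis's expansion in an exchangeable-pair argument under bounded difference conditions, by using the hyperbolic tangent. The use of Bessel's inequality to remove the dimension, which appears here as \eqref{eq:bessel}, is due to \cite{FSWW}.

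\subsection{Notation and standard facts}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean structure, $\mathcal L(X)$ for the law of $X$, and $r_+=\max\{r,0\}$. A last subscript $j$, as in $X_{i,j}$, denotes a coordinate. The set of couplings of two laws $P,Q$ on $\R^d$ is $\Pi(P,Q)$, and $W_2^2(P,Q)=\inf_{\pi\in\Pi(P,Q)}\int|x-y|^2d\pi$.

Besides Wiener integrals of deterministic functions, we use two textbook facts. The first is L\'evy's characterization: a continuous $\R^d$-valued martingale $M$ with $M_0=0$ and $[M_{\cdot,j},M_{\cdot,k}]_t=t1_{\{j=k\}}$ is a standard Brownian motion \cite[Theorem~3.3.16]{KS}. The second is that $\Pi(P,Q)$ is weakly compact and $\pi\mapsto\int c\,d\pi$ is lower semicontinuous on it for every continuous $c\geqslant0$ \cite[Chapter~4]{Villani}. No result of the research papers discussed above is assumed.

\subsection{Main result}

Put
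\[
C_*=\frac18+\frac{\log2}{2}=0.4715\ldots.
\]

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_n$ be independent, centered, square-integrable random vectors in $\R^d$. Put $W_n=n^{-1/2}\sum_iX_i$ and $\Delta_i=X_i'-X_i$, where $(X_i')$ is an independent copy of $(X_i)$. Take coordinates in any fixed orthonormal eigenbasis of $\Sigma=\Cov(W_n)$, so that $\Sigma=\diag(\sigma_1^2,\ldots,\sigma_d^2)$ with $\sigma_j\geqslant0$. When $\sigma_j>0$, put
\[
b_j=\frac1{n^2\sigma_j^2}\sum_{i=1}^n\E\big[|\Delta_i|^2\Delta_{i,j}^2\big]\in[0,\infty].
\]
Then $W_n$ has a single coupling with $G\sim N(0,\Sigma)$ under which
\begin{equation}\label{eq:main}
W_2^2\big(\mathcal L(W_{n,j}),N(0,\sigma_j^2)\big)\leqslant\E(W_{n,j}-G_j)^2\leqslant\min\{2\sigma_j^2,C_*b_j\}
\end{equation}
for all $j$ with $\sigma_j>0$, and $W_{n,j}=G_j=0$ almost surely for all other $j$.
\end{theorem}

\begin{remark}
The constant derived in \cite{Ruan} is $197/108$, although display (1.2) there reads $197/208$. Since $C_*$ is below both numbers, Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Ruan} under either reading.
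\end{remark}

\section{The covariance-weighted estimate}

Theorem~\ref{thm:main} will follow from the next inequality, which is \cite[Theorem~2.1]{Ruan} written in an eigenbasis and with a smaller constant.

\begin{theorem}\label{thm:weighted}
Let $U_1,\ldots,U_n$ be independent, centered, square-integrable random vectors in $\R^d$, with an independent copy $(U_i')$. Suppose that $S=\sum_iU_i$ has covariance $L=\diag(\lambda_1,\ldots,\lambda_d)$ with all $\lambda_j>0$. On an extension of the probability space there is $G^*\sim N(0,L)$ with
\begin{equation}\label{eq:weighted}
\sum_{j=1}^d\lambda_j\E(S_j-G_j^*)^2\leqslant C_*\sum_{i=1}^n\E|U_i'-U_i|^4.
\end{equation}
\end{theorem}

Sections~\ref{sec:cost}--\ref{sec:integral} prove this theorem and keep its notation.

\section{The cost of the innovation coupling}\label{sec:cost}

Adjoin a standard Brownian motion $B$ in $\R^d$, independent of all the $U_i,U_i'$. Define
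\[
Y_t=tS+B_t,\qquad R_t=\E[S-LB_t\mid Y_t],\qquad w_j(t)=\frac{2\lambda_j^2}{(1+t\lambda_j)^3}.
\]
The following identity is that of \cite[Proposition~3.1]{Ruan}, without the boundedness assumption. Step~1 of the proof is the classical innovations argument of filtering theory \cite{FKK}.

\begin{proposition}\label{prop:cost}
There is $G^*\sim N(0,L)$ such that, for every $j$,
\begin{equation}\label{eq:cost}
\lambda_j\E(S_j-G_j^*)^2=\int_0^\infty w_j(t)\,\E R_{t,j}^2\,dt.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1}. Let $\mu=\mathcal L(S)$. By Bayes' formula,
\[
m_t:=\E[S\mid Y_t]=\frac{\int x\,e^{\langle x,Y_t\rangle-t|x|^2/2}\mu(dx)}{\int e^{\langle x,Y_t\rangle-t|x|^2/2}\mu(dx)}.
\]
This version is continuous in $t>0$, and $\E|m_t|^2\leqslant\E|S|^2$. Let $(\mathcal F_t)$ be the completed filtration of $Y$. The bridge $Y_s-\frac stY_t=B_s-\frac stB_t$, $s\leqslant t$, is independent of $(S,Y_t)$. Hence $m_t=\E[S\mid\mathcal F_t]$.

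Consider the continuous adapted process
\begin{equation}\label{eq:innovation}
\beta_t=Y_t-\int_0^tm_r\,dr=B_t+\int_0^t(S-m_r)\,dr.
\end{equation}
It is a martingale, because $B_r-B_s$ and $S-m_r$ have conditional mean zero given $\mathcal F_s$ whenever $r>s$. It differs from $B$ by a continuous process of finite variation, so it has the same quadratic covariations as $B$. By L\'evy's characterization, $\beta$ is a standard Brownian motion. Set
\[
k_j(t)=\frac{\lambda_j}{1+t\lambda_j},\qquad G_j^*=\int_0^\infty k_j(t)\,d\beta_{t,j}.
\]
Since $\int_0^\infty k_j^2\,dt=\lambda_j$, we have $G^*\sim N(0,L)$.

\textbf{2}. As $S$ is independent of $B$, \eqref{eq:innovation} gives, for $\tau<\infty$,
\[
\E\Big[S_j\int_0^\tau k_j\,d\beta_{t,j}\Big]=\int_0^\tau k_j\,\E[S_j(S_j-m_{t,j})]\,dt=\int_0^\tau k_j\,\E(S_j-m_{t,j})^2\,dt.
\]
Letting $\tau\to\infty$ yields $\E[S_jG_j^*]$, and therefore
\begin{equation}\label{eq:gap}
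\E(S_j-G_j^*)^2=2\lambda_j-2\E[S_jG_j^*]=2\int_0^\infty k_j\big(k_j-\E(S_j-m_{t,j})^2\big)\,dt.
\end{equation}
The variable $S_j-k_jY_{t,j}=(S_j-\lambda_jB_{t,j})/(1+t\lambda_j)$ has second moment $k_j$. Its conditional mean given $Y_t$ is $R_{t,j}/(1+t\lambda_j)$, and subtracting this conditional mean leaves $S_j-m_{t,j}$. By orthogonality,
\[
k_j-\E(S_j-m_{t,j})^2=\frac{\E R_{t,j}^2}{(1+t\lambda_j)^2}.
\]
Inserting this in \eqref{eq:gap} proves \eqref{eq:cost}.
\end{proof}

\section{Resampling to the midpoint}\label{sec:midpoint}

Fix $t>0$ and put
\[
V_i=\tfrac12(U_i'-U_i),\qquad\rho_i=\exp\big(\langle V_i,B_t\rangle-t|V_i|^2\big).
\]
Here $\rho_i^2$ is the likelihood ratio, at the observation $Y_t$, of the resampled sum $S+2V_i$ against $S$. The $V_i$ are independent and symmetrically distributed, and
\begin{equation}\label{eq:V}
2\sum_i\E[V_iV_i^\top]=L,\qquad-2\sum_i\E[V_i\mid Y_t]=\E[S\mid Y_t].
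\end{equation}
The second identity holds because each $U_i'$ is centered and independent of $Y_t$. Moreover $\E[\rho_i\mid V_i]=e^{-t|V_i|^2/2}$ and $\E[\rho_i^2\mid V_i]=1$. Thus $V_i\rho_i$ is square integrable, and
\begin{equation}\label{eq:rho}
\E[(\rho_i-1)^2\mid V_i]=2\big(1-e^{-t|V_i|^2/2}\big)\leqslant t|V_i|^2.
\end{equation}

\begin{lemma}\label{lem:midpoint}
For every $i$, $\E[V_i\rho_i\mid Y_t]=0$.
\end{lemma}

\begin{proof}
Weighting the law of $B_t$ by $e^{\langle v,B_t\rangle-t|v|^2/2}$ translates it by $tv$. Apply this with $v=V_i$, conditionally on all summands and their copies. For bounded Borel $f$ we get
\[
\E[V_i\rho_if(Y_t)]=\E\Big[V_i\,e^{-t|V_i|^2/2}f\big(t(S+V_i)+B_t\big)\Big].
\]
Exchanging $U_i$ and $U_i'$ preserves the joint law, changes the sign of $V_i$, and fixes the midpoint $S+V_i=\sum_{l\neq i}U_l+\frac12(U_i+U_i')$. So the right side is zero.
\end{proof}

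\begin{lemma}\label{lem:score}
With $q(u)=\frac12(1-e^{-2u})-2ue^{-u/2}+u$, we have
\begin{equation}\label{eq:score}
\sum_jw_j(t)\,\E R_{t,j}^2\leqslant4\sum_{i,j}t\,w_j(t)\,\E\big[V_{i,j}^2|V_i|^2\big]+\frac4{t^3}\sum_i\E\,q(t|V_i|^2).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1}. Let
\[
T=2\sum_iV_i(\rho_i-1)-LB_t,\qquad h(x)=\E[T\mid B_t=x].
\]
By Lemma~\ref{lem:midpoint} and \eqref{eq:V}, $R_t=\E[T\mid Y_t]$. Given $B_t$, the vectors $V_i(\rho_i-1)$ are independent, so their conditional variances add. Jensen's inequality and \eqref{eq:rho} give
\begin{equation}\label{eq:split}
\E R_{t,j}^2\leqslant\E T_j^2=\E\Var(T_j\mid B_t)+\E h_j(B_t)^2\leqslant4t\sum_i\E\big[V_{i,j}^2|V_i|^2\big]+\E h_j(B_t)^2.
\end{equation}

\textbf{2}. Since $V_i$ is symmetric, only the part of $\rho_i-1$ that is odd in $V_i$ contributes to $h$. Also $Lx=2\sum_i\E[V_i\langle V_i,x\rangle]$ by \eqref{eq:V}. Thus
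\[
h(x)=2\sum_i\E[V_i\,\chi(V_i,x)],\qquad\chi(v,x)=e^{-t|v|^2}\sinh\langle v,x\rangle-\langle v,x\rangle.
\]
Fix $x$, and put $\theta=L^{-1}h(x)$ and $A=\langle\theta,h(x)\rangle$. By \eqref{eq:V}, $2\sum_i\E\langle\theta,V_i\rangle^2=\langle\theta,L\theta\rangle=A$. The Cauchy--Schwarz inequality now gives
\[
A=2\sum_i\E\big[\langle\theta,V_i\rangle\chi(V_i,x)\big]\leqslant A^{1/2}\Big(2\sum_i\E\chi(V_i,x)^2\Big)^{1/2},
\]
that is,
\begin{equation}\label{eq:bessel}
\sum_j\frac{h_j(x)^2}{\lambda_j}=A\leqslant2\sum_i\E\chi(V_i,x)^2.
\end{equation}

\textbf{3}. For fixed $v$, the variable $\xi=\langle v,B_t\rangle$ is centered normal with variance $u=t|v|^2$. Since $\E\sinh^2\xi=\frac12(e^{2u}-1)$ and $\E[\xi\sinh\xi]=ue^{u/2}$,
\[
\E\chi(v,B_t)^2=\E(e^{-u}\sinh\xi-\xi)^2=q(u).
\]
In particular $q\geqslant0$. Integrate \eqref{eq:bessel} against the law of $B_t$ and use $w_j(t)\leqslant2/(\lambda_jt^3)$ to obtain
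\[
\sum_jw_j(t)\,\E h_j(B_t)^2\leqslant\frac4{t^3}\sum_i\E\,q(t|V_i|^2).
\]
Together with \eqref{eq:split}, this proves \eqref{eq:score}.
\end{proof}

\section{Integration in time}\label{sec:integral}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
\textbf{1}. We need two integrals. The first is
\[
\int_0^\infty t\,w_j(t)\,dt=\int_0^\infty\frac{2z}{(1+z)^3}\,dz=1.
\]
For the second, note that $q(0)=q'(0)=q''(0)=0$, that $q'$ is bounded on $[0,\infty)$, and that
\[
q''(u)=2(e^{-u/2}-e^{-2u})-\tfrac u2e^{-u/2}.
\]
We may therefore integrate by parts twice without boundary terms. Frullani's formula $\int_0^\infty(e^{-au}-e^{-bu})\,du/u=\log(b/a)$ then gives
\[
\int_0^\infty\frac{q(u)}{u^3}\,du=\frac12\int_0^\infty\frac{q''(u)}u\,du=\log4-\frac12.
\]
By scaling, $\int_0^\infty t^{-3}q(t|v|^2)\,dt=(\log4-\frac12)|v|^4$ for every $v\in\R^d$.

\textbf{2}. Sum \eqref{eq:cost} over $j$ and insert \eqref{eq:score}. All integrands are nonnegative, so Tonelli's theorem gives
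\[
\sum_j\lambda_j\E(S_j-G_j^*)^2\leqslant4\Big(1+\log4-\frac12\Big)\sum_i\E|V_i|^4=16\,C_*\sum_i\E|V_i|^4.
\]
Since $16|V_i|^4=|U_i'-U_i|^4$, this is \eqref{eq:weighted}.
\end{proof}

\section{From weighted costs to a single coupling}

The rescaling in Step~1 below comes from \cite[Section~6]{Ruan}. Step~2 is the familiar nearest-point proof of the minimax theorem, and takes the place of the separation lemma used there.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\pi\in\Pi=\Pi(\mathcal L(W_n),N(0,\Sigma))$, let $\varepsilon_j(\pi)=\int(x_j-y_j)^2d\pi<\infty$. Put $z_j=\min\{2\sigma_j^2,C_*b_j\}$ if $\sigma_j>0$, and $z_j=0$ otherwise. The first inequality in \eqref{eq:main} and the assertion for $\sigma_j=0$ hold under every coupling. So it suffices to find $\pi\in\Pi$ with $\varepsilon_j(\pi)\leqslant z_j$ for all $j$.

\textbf{1}. We show that for each $a\in[0,\infty)^d$ there is $\pi_a\in\Pi$ with
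\begin{equation}\label{eq:average}
\sum_ja_j\varepsilon_j(\pi_a)\leqslant\sum_ja_jz_j.
\end{equation}
Let $J=\{j:a_j>0,\ z_j<2\sigma_j^2\}$. For $j\in J$ we have $\sigma_j>0$ and $z_j=C_*b_j$, and we set $c_j=(a_j/\sigma_j^2)^{1/4}$. If $J$ is nonempty, apply Theorem~\ref{thm:weighted} to $U_i=n^{-1/2}(c_jX_{i,j})_{j\in J}$, for which $S_j=c_jW_{n,j}$ and $\lambda_j=c_j^2\sigma_j^2$. Put $G_j=G_j^*/c_j$ for $j\in J$. For $j\notin J$, draw $G_j\sim N(0,\sigma_j^2)$ independently of each other and of everything else. Then $G\sim N(0,\Sigma)$, and we take $\pi_a=\mathcal L(W_n,G)$.

For $j\notin J$, independence gives $a_j\varepsilon_j(\pi_a)=2a_j\sigma_j^2=a_jz_j$. For $j\in J$ we have $\lambda_jc_j^2=a_j$. Hence \eqref{eq:weighted} and the Cauchy--Schwarz inequality give
\begin{align*}
\sum_{j\in J}a_j\varepsilon_j(\pi_a)&\leqslant\frac{C_*}{n^2}\sum_i\E\Big(\sum_{j\in J}c_j^2\Delta_{i,j}^2\Big)^2\\
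&\leqslant\frac{C_*}{n^2}\sum_i\E\Big[|\Delta_i|^2\sum_{j\in J}c_j^4\Delta_{i,j}^2\Big]=C_*\sum_{j\in J}a_jb_j=\sum_{j\in J}a_jz_j.
\end{align*}
This proves \eqref{eq:average}.

\textbf{2}. The function $\Phi(\pi)=\frac12\sum_j(\varepsilon_j(\pi)-z_j)_+^2$ is lower semicontinuous on the compact convex set $\Pi$, so it has a minimizer $\pi$. Choose $a_j=(\varepsilon_j(\pi)-z_j)_+$. The right derivative of $s\mapsto\Phi((1-s)\pi+s\pi_a)$ at $s=0$ is nonnegative. Since each $\varepsilon_j$ is affine, this and \eqref{eq:average} yield
\[
0\leqslant\sum_ja_j\big(\varepsilon_j(\pi_a)-\varepsilon_j(\pi)\big)\leqslant\sum_ja_j\big(z_j-\varepsilon_j(\pi)\big)=-\sum_ja_j^2.
\]
Thus $a=0$, which means that $\varepsilon_j(\pi)\leqslant z_j$ for every $j$.
\end{proof}

\end{document}
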